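\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\EE{\mathcal{E}}
\newcommand\II{\mathcal{I}}
\newcommand\JJ{\mathcal{J}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ot{\otimes}
\newcommand\lra{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}

\title[Divisors of low degree on arbitrary abelian varieties]
{Singularities of divisors of low degree on arbitrary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

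\begin{document}

\begin{abstract}
We show that the multiplier and adjoint ideals attached to a polarization of
degree $d$ on an arbitrary complex abelian variety come from a quotient whose
dimension is bounded in terms of $d$ alone.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,L)$ be a complex polarized abelian variety of dimension $g$ and degree
$d=h^0(A,L)$. When $d$ is small, one expects the divisors in the class of $L$
to have mild singularities, however large $g$ is. The relevant properties are:
\begin{itemize}
\item[(LC)] $(A,D)$ is log canonical for every effective $\Q$-divisor
$D\equiv L$;
\item[(LT)] $(A,D)$ is klt for every such $D$ with $\lfloor D\rfloor=0$;
\item[(RS)] every prime divisor $D\equiv L$ is normal with rational
singularities.
\end{itemize}
The subject begins with Koll\'ar's theorem \cite{Ko2} that {\em a principally
polarized abelian variety and its theta divisor form a log canonical pair}.
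Ein and Lazarsfeld \cite{EL} then proved (LC) and (RS) for $d=1$. Work of
Hacon, Debarre and Pareschi has led to the following statement.

\begin{thm}\label{Told}
{\bf (cf. \cite{EL}, \cite{Ha1}, \cite{DH}, \cite{Pa})}
Properties {\rm (LT)} and {\rm (RS)} hold in each of these cases:
\begin{enumerate}
\item $d=1$;
\item $(A,L)$ is indecomposable and $d=2<g$;
\item $A$ is simple and $d<g$.
\end{enumerate}
\end{thm}

Case (3) was proved by Debarre and Hacon for $g>(d+1)^2/4$. They conjectured
it in general, and Pareschi proved it. Finer results for $d=1$ have recently
been obtained in \cite{MP} and \cite{HJ}. To our knowledge, the case of
non-simple abelian varieties has remained open for every $d\geq 3$, and it is
the one we treat here. Two examples show that simplicity cannot just be
replaced by indecomposability. In both, $(B,L_B)$ has type $(1,\dots,1,2)$ and
$\NS(B)=\Z\cdot L_B$.

\medskip
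\noindent{\bf Example 1.}
Let $\dim B\geq 2$ and let $L_E$ be a line bundle of degree $6$ on an elliptic
curve $E$. The graph $\Gamma$ of an isomorphism $E[2]\cong K(L_B)$ is
isotropic for $L_E\boxtimes L_B$. So this bundle descends to a polarization $L$
of degree $3$ on $A=(E\times B)/\Gamma$. The only nonzero proper abelian
subvarieties of $A$ are $E$ and $B$, and they meet in four points. Hence
$(A,L)$ is indecomposable. The class $L-\frac32B$ is nef, so it is represented
by an effective $\Q$-divisor. Thus (LC) fails for $d=3$ and every $g\geq 3$.

\medskip
\noindent{\bf Example 2.}
Let $\dim B\geq3$. Let $K$ be an abelian surface with $\NS(K)=\Z\cdot L_0$,
where $L_0$ is symmetric of type $(1,2)$, and put $L_K=L_0^{\ot2}$. Choose a
subgroup $H\cong(\Z_2)^2$ of $K[2]$ on which the commutator pairing of $L_K$
is nondegenerate. Then $H\cap K(L_0)=0$. The even sections of $L_K$ form a
space of dimension $6$, so some nonzero section vanishes doubly at all points
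of $H$. The space of sections with this property is stable under the theta
group over $H$. Let $\langle a_0,a_1\rangle$ be an irreducible
subrepresentation. This pencil has no fixed divisor, because a fixed divisor
would be $H$-invariant and of class $L_0$.

Let $\Gamma$ be the graph of an isomorphism $H\cong K(L_B)$. As before,
$L_K\boxtimes L_B$ descends to an indecomposable polarization $L$ on
$A=(K\times B)/\Gamma$, now of degree $4$. For a suitable basis
$\theta_0,\theta_1$ of $H^0(L_B)$, the section $a_0\theta_0+a_1\theta_1$ is
$\Gamma$-invariant and defines $D\in|L|$. If its divisor on $K\times B$ were
a sum of two nonzero effective divisors, one of them would be numerically
trivial on $B$ and would give a fixed curve of the pencil. So $D$ is prime. It
is singular along $B$, which has codimension $2$ in $A$. Thus (RS) fails for
$d=4$ and every $g\geq5$.

\medskip
In these examples the bad locus is the preimage of a point in a quotient of
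dimension $1$ or $2$. Our main result is that the bad locus always comes from
a quotient of small dimension. We consider ideal sheaves $\II$ of three types:
\begin{itemize}
\item[(a)] $\II=\JJ(tD)$, where $D\equiv L$ is an effective $\Q$-divisor and
$0<t<1$;
\item[(b)] $\II=\JJ(D)$, where $D\equiv L$ is an effective $\Q$-divisor and
$\lfloor D\rfloor=0$;
\item[(c)] $\II=\adj(D)$, where $D\equiv L$ is a prime divisor.
\end{itemize}
Here $\JJ$ and $\adj$ denote multiplier and adjoint ideals. Properties (LC),
(LT) and (RS) say that all ideals of type (a), (b) and (c) respectively are
trivial (cf. \cite{La} \S 9.3).

\begin{thm}\label{Tmain}
Let $(A,L)$ be any polarized abelian variety of degree $d$. Let $\II\ne\OO_A$
be an ideal of type {\rm (a)}, {\rm (b)} or {\rm (c)}, with zero scheme $Z$.
\begin{enumerate}
\item The scheme $Z$ is the preimage of a subscheme of a quotient abelian
variety of dimension at most $d^3/2$. In type {\rm (a)} the bound is $d^2/4$.
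\item Let $W$ be an irreducible component of $Z$ of maximal dimension, and let
$B$ be the largest abelian subvariety with $W+B=W$. Then
$$\codim B\leq d\qquad\text{and}\qquad h^0(B,L)\leq d\,(d-1)^{\codim B}.$$
In type {\rm (a)} this holds for every irreducible component, and
$\codim B\leq d-1$.
\end{enumerate}
\end{thm}

None of these bounds involves $g$. If $A$ is simple then $B=0$, and one
recovers case (3) of Theorem \ref{Told}. More generally, we have:

\begin{cor}\label{Copen}
Properties {\rm (LC)}, {\rm (LT)} and {\rm (RS)} hold unless $A$ contains an
abelian subvariety $B$ (possibly zero) with $1\leq\codim B\leq d$ and
$h^0(B,L)\leq d^{d+1}$. In particular, if $g>d$, they hold on a dense Zariski
open subset of the moduli space of each type of degree $d$.
\end{cor}

In the first open degree one can be more precise.

\begin{thm}\label{Tthree}
Let $(A,L)$ be indecomposable of degree $3$.
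\begin{enumerate}
\item If $g\geq3$, then {\rm (LC)} fails if and only if $A$ contains an
abelian subvariety $B$ of codimension $1$ with $h^0(B,L)=2$. See Example 1.
\item If $g\geq4$, then {\rm (RS)} holds.
\end{enumerate}
\end{thm}

By Example 2, the second statement does not extend to degree $4$.

The bounds on $\codim B$ in Theorem \ref{Tmain}(2) are attained for $d=2$, by
a double point on an elliptic curve and by an irreducible nodal curve on a
surface of type $(1,2)$. We do not claim that our bounds are optimal for large
$d$. Products of elliptic curves only show that the bound in (1) must grow at
least like $\log_2d$.

Following \cite{DH}, we study the divisors of $|L|$ that contain a translate
of $Z$. They define a rational map from $A$ to a Grassmannian. If $A$ is
simple, this map is regular outside a finite set. In general it may be
undefined along translates of abelian subvarieties of small codimension. The
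main new point, Lemma \ref{Lmove}, is that a complete subvariety of any stratum
of the jump locus can be translated off the whole jump locus. For part (2) we
combine an estimate on sums of subvarieties with Le Potier's theorem and the
inequality of \cite{PP2}. The idea of using these last two tools is taken from
Pareschi's proof \cite{Pa} of the simple case.

\medskip
\noindent{\bf Notation and conventions.}
All varieties are complex, and $\equiv$ stands for numerical equivalence. A
polarized abelian variety is {\em indecomposable} if it is not a product of two
nonzero polarized abelian varieties. We write $t_x$ for translation by $x$,
$\phi_L:A\to\Pic^0(A)$ for the map $x\mapsto t_x^*L\ot L^\vee$, and
$K(L)=\ker\phi_L$. Quotient maps of abelian varieties have connected fibers.
For a closed subscheme $S\subset A$, we let $B_S$ be the identity component of
the group of translations preserving $S$.

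\section{Preliminaries}

\subsection{Sheaves on abelian varieties}
For a coherent sheaf $\FF$ on $A$, let
$$V^i(\FF)=\{\xi\in\Pic^0(A)\ |\ H^i(\FF\ot\xi)\neq0\}.$$
The sheaf $\FF$ is {\em GV} if $\codim V^i(\FF)\geq i$ for all $i>0$. It is
{\em M-regular} if $\codim V^i(\FF)>i$ for all $i>0$, and {\em I.T.~0} if
these loci are empty for all $i>0$. In each case $h^0(\FF\ot\xi)=\chi(\FF)$
for general $\xi$. We need two results of Pareschi and Popa.

\begin{thm}\label{TPP}{\bf (cf. \cite{PP1}, \cite{PP2})}
\begin{itemize}
\item[a)] If $\FF$ is M-regular, then for every nonempty open set
$\Omega\subset\Pic^0(A)$ the evaluation map
$\bigoplus_{\xi\in\Omega}H^0(\FF\ot\xi)\ot\xi^\vee\to\FF$ is surjective.
\item[b)] If $\FF$ is GV but not I.T.~0, then for some $i\geq1$ the locus
$V^i(\FF)$ is nonempty and has codimension at most $\chi(\FF)+i$.
\end{itemize}
\end{thm}

\subsection{Direct images of canonical sheaves}
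Let $X$ be smooth and projective, possibly disconnected. Let $f:X\to A$ be
generically finite onto its image on each component. Then $R^jf_*\omega_X=0$
for $j>0$.

\begin{thm}\label{Tcan}
Let $\GG$ be a direct summand of $f_*\omega_X$.
\begin{itemize}
\item[a)] {\rm (\cite{GL}, \cite{Si})} The components of $V^i(\GG)$ are
torsion translates of abelian subvarieties.
\item[b)] {\rm (\cite{Ha2}, \cite{Ko1})} Let $p:A\to\bar A$ be a quotient and
let $\eta\in\Pic^0(A)$ be torsion. The sheaves $R^jp_*(\GG\ot\eta)$ are GV.
They are torsion free if every component of $X$ maps onto $\bar A$.
\item[c)] {\rm (\cite{CJ})} If $\GG$ is indecomposable, then
$\GG\cong p^*\bar\GG\ot\eta$ for a quotient $p:A\to\bar A$, an M-regular sheaf
$\bar\GG$ on $\bar A$ and a torsion point $\eta\in\Pic^0(A)$.
\end{itemize}
\end{thm}

These results are usually stated for $f_*\omega_X$, and they pass to summands
as follows. For a), semicontinuity shows that a component of $V^i(\GG)$ is a
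component of $\{\xi\ |\ h^i(f_*\omega_X\ot\xi)\geq k\}$ for some $k$. For b),
one passes to the \'etale cover defined by $\eta$. For c), one applies the
Krull--Schmidt theorem to the Chen--Jiang decomposition of $f_*\omega_X$.

Call a vector $w$ in the Lie algebra of an abelian variety {\em dense} if
$\exp(\C w)$ is Zariski dense. Such vectors exist, since there are only
countably many abelian subvarieties. For $w\in H^1(\OO_A)$, let
$H^0(\FF\ot\xi)_w$ be the space of sections of $\FF\ot\xi$ that extend along
the first order deformation of $\xi$ given by $w$.

\begin{lem}\label{Lfirst}
Let $\GG$ be a direct summand of $f_*\omega_X$ and let $w$ be dense. Then
$\dim H^0(\GG\ot\xi)_w=\chi(\GG)$ for every $\xi\in\Pic^0(A)$.
\end{lem}

\begin{proof}
Put $\xi_t=\xi\ot\exp(tw)$. The values of $t$ for which $\xi_t$ lies in a given
proper Zariski closed subset form a discrete set. Since $\GG$ is GV, it follows
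that $h^0(\GG\ot\xi_t)=\chi(\GG)$ for $0<|t|\ll1$. Limits of sections extend to
first order, so $\dim H^0(\GG\ot\xi)_w\geq\chi(\GG)$. The same inequality holds
for a complementary summand. It is therefore enough to treat
$\GG=f_*\omega_X$.

In this case $H^0(\GG\ot\xi)_w$ is the kernel of
$$\cup f^*w:H^0(\omega_X\ot f^*\xi)\lra H^1(\omega_X\ot f^*\xi).$$
By \cite{GL} \S3 and Serre duality, the complex
$(H^\bullet(\omega_X\ot f^*\xi),\cup f^*w)$ computes
$H^\bullet(\omega_X\ot f^*\xi_t)$ for $0<|t|\ll1$. So the kernel has dimension
$\chi(\GG)$.
\end{proof}

\subsection{Multiplier and adjoint ideals}
Let $\II$ be as in Theorem \ref{Tmain}. We may twist $L$ by an element of
$\Pic^0(A)$. So we assume that $D\sim_\Q L$ in type (b) and that $L=\OO_A(D)$
in type (c). We put
$$\FF=\II\ot L.$$
In type (b), $\FF$ is a direct summand of $f_*\omega_X$, where $X$ resolves the
cyclic cover of $A$ defined by a multiple of $D$ (cf. \cite{EV} \S3). We then
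set $\GG=\FF$. In type (c), let $f:X\to D$ be a resolution and set
$\GG=f_*\omega_X$. By \cite{EL} there is an exact sequence
\begin{equation}\label{Eadj}
0\lra\OO_A\lra\FF\lra\GG\lra0.
\end{equation}
In both types $\codim Z\geq2$.

\begin{lem}\label{Lreg}
The sheaf $\FF$ is M-regular, and in type {\rm (a)} it is I.T.~0. In types
{\rm (b)} and {\rm (c)}, one has $\dim H^0(\FF\ot\xi)_w=\chi(\FF)$ for all
dense $w$ and all $\xi\neq\OO_A$.
\end{lem}

\begin{proof}
Type (a) follows from Nadel vanishing. In the other types, $\GG$ is torsion
free of rank one on its support, so it is indecomposable. Moreover
$c_1(\GG)=c_1(L)$ is ample. Hence the map $p$ in Theorem \ref{Tcan}~c) is an
isomorphism, and $\GG$ is M-regular. Together with Lemma \ref{Lfirst}, this
settles type (b).

Consider type (c). A nontrivial $\xi\in\Pic^0(A)$ has no cohomology, and
neither do its first order deformations. So by (\ref{Eadj}), the sheaves
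$\FF\ot\xi$ and $\GG\ot\xi$ have the same cohomology and the same extendable
sections. In particular $V^i(\FF)\subset V^i(\GG)\cup\{\OO_A\}$. Finally
$V^g(\FF)=\emptyset$, because $H^g(\FF\ot\xi)$ is a quotient of
$H^{g-1}(Z,L\ot\xi)=0$.
\end{proof}

\subsection{Sums of subvarieties}
The next fact is well known (cf. \cite{De2}).

\begin{lem}\label{Lsum}
Let $W,N\subset A$ be irreducible closed subvarieties with $B_{W+N}=0$. Then
$\dim(W+N)=\dim W+\dim N$.
\end{lem}

\begin{proof}
Suppose not, and let $a$ be a smooth point of $S=W+N$. There is an irreducible
curve $C\subset W$ with $a-C\subset N$. For $c\in C$, the curve $C+a-c$ lies in
$S$ and passes through $a$. So $T_aS$ contains the tangent directions of $C$.
These span the Lie algebra of the abelian subvariety generated by $C-C$. By
countability, a single nonzero abelian subvariety is tangent to $S$ at every
smooth point. It preserves $S$, a contradiction.
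\end{proof}

\section{The stabilizer of the zero scheme}

In this section we prove part (1) of Theorem \ref{Tmain}. We first describe
$B_Z$ in terms of a map to a Grassmannian. We then find large complete
subvarieties on which this map is regular.

Let $V=H^0(A,L)$. For a nonempty closed subscheme $S\subset A$ and $x\in A$,
put
$$U_x(S)=\{\sigma\in V\ |\ t_x^*\sigma\text{ vanishes on }S\}
\cong H^0(\II_S\ot t_x^*L).$$
These spaces are the kernels of a map of vector bundles. To see this, choose a
line bundle $H$ with $H^i(S,t_x^*L\ot H)=0$ for all $i>0$ and all $x$, and
having a section $h$ that is nonzero at every associated point of $S$. Let
$m:A\times A\to A$ be the sum. The sheaf
$$\EE=\pr_{2*}\big((m^*L\ot\pr_1^*H)|_{S\times A}\big)$$
is locally free and commutes with base change. Define
$$\rho:V\ot\OO_A\lra\EE,\qquad\sigma\mapsto h\cdot m^*\sigma.$$
If $T\to A$ is a point or a tangent vector, then
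\begin{equation}\label{Eker}
\ker(\rho|_T)=H^0(A\times T,\pr_1^*\II_S\ot m^*L).
\end{equation}
In particular $\ker\rho(x)=U_x(S)$.

Let $r_S$ be the minimum of $\dim U_x(S)$, let $A_S^\circ$ be the open set
where it is attained, and put $s_S=d-r_S$. A general translate of $S$ is not
contained in the base locus of $|L|$, so $s_S\geq1$. We obtain a morphism
$$\gamma_S:A_S^\circ\lra\Gr(r_S,V),\qquad x\mapsto U_x(S).$$
Let $M_S$ be the double dual of the image of $\bigwedge^{s_S}\rho$. It is a
line bundle. The composite of $\gamma_S$ with the Pl\"ucker embedding is given
by a subsystem of $|M_S|$ with no fixed divisor and no base point in
$A_S^\circ$.

From now on $Z$ is as in Theorem \ref{Tmain}, and we drop the subscript when
$S=Z$. By Lemma \ref{Lreg} and Theorem \ref{TPP}~a),
\begin{equation}\label{Egen}
\begin{array}{c}
\text{for every nonempty open set $\Omega\subset A$, the sections
$t_x^*\sigma$}\\
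\text{with $x\in\Omega$ and $\sigma\in U_x(Z)$ generate the ideal $\II$.}
\end{array}
\end{equation}
Hence $r=\chi(\FF)\geq1$, $s\geq1$ and $r+s=d$.

\begin{lem}\label{Lstab}
Let $S$ be either $Z$ or an irreducible component of $Z$ with its reduced
structure. Then $M_S$ is the pull-back of an ample line bundle on $A/B_S$, and
$$h^0(B_S,L)\leq d\,s^{\codim B_S}.$$
\end{lem}

\begin{proof}
Since $M_S$ is effective, it is the pull-back of an ample line bundle $\bar M$
on some quotient $A/B$, and all of its sections come from $A/B$
(cf. \cite{BL} \S3.3). Thus $\gamma_S$ is invariant under $B$. By definition it
is also invariant under $B_S$. As the linear system defining it has no fixed
divisor, this gives $B_S\subset B$.

Conversely, let $b\in B$. For general $x$ we have
$U_x(Z)\subset U_x(S)=U_{x+b}(S)$. So $t_x^*\sigma$ vanishes on $S+b$ for all
$\sigma\in U_x(Z)$. By (\ref{Egen}), $S+b\subset Z$ as schemes. If $S=Z$, then
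using $-b$ as well we get $Z+b=Z$. If $S$ is a component, then $S+B$ is an
irreducible subset of $Z$ containing $S$, so $S+B=S$. Therefore $B=B_S$.

Next we show that $sL-M_S$ is nef. Choose a finite subscheme $S_0\subset S$
with $U_x(S_0)=U_x(S)$ for one point $x\in A_S^\circ$. By semicontinuity the
same holds for general $x$, so $M_{S_0}=M_S$. For $S_0$ one can take
$H=\OO_A$. The bundle $\EE$ is then filtered by translates of $L$, and
$\bigwedge^{s_S}\EE$ is filtered by line bundles of class $s_SL$. There is a
nonzero map from $M_S$ to one of these. Effective divisors on $A$ are nef and
$s_S\leq s$, so $sL-M_S$ is nef.

Put $e=\codim B$. With respect to the Hermitian form of $L$, that of $M_S$ has
$e$ nonzero eigenvalues $\lambda_1,\dots,\lambda_e$, each at most $s$. Hence
\[
h^0(B,L)\leq h^0(\bar M)\,h^0(B,L)=\frac{M_S^e\cdot L^{g-e}}{e!\,(g-e)!}
=d\,\lambda_1\cdots\lambda_e\leq d\,s^e.\qedhere
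\]
\end{proof}

\begin{lem}\label{Lmove}
Assume that $\II$ has type {\rm (b)} or {\rm (c)}. Let $Y\subset A$ be a closed
subvariety, disjoint from $K(L)$, on which $\dim U_x(Z)$ is constant. Then some
translate of $Y$ is contained in $A^\circ$.
\end{lem}

\begin{proof}
Let $\nu$ be the constant value. Fix a dense vector $v\in T_0A$. Then
$w=d\phi_L(v)$ is dense too. Pull $\rho$ back to $Y\times\C$ by the map
$(y,t)\mapsto y+\exp(tv)$, and fix $y_0\in Y$. At $(y_0,0)$ the map $\rho$ has
rank $d-\nu$. So near this point, in suitable holomorphic frames,
$$\rho=\begin{pmatrix}1_{d-\nu}&0\\0&\rho'\end{pmatrix}.$$
The rank is $d-\nu$ along all of $Y\times\{0\}$, and $Y$ is reduced. Hence
$\rho'=t\psi$ for a holomorphic matrix $\psi$.

Restrict to $\{y_0\}\times\mathrm{Spec}\,\C[t]/(t^2)$. A vector $u_0+tu_1$ is
killed by $\rho'$ exactly when $\psi(y_0,0)u_0=0$. So (\ref{Eker}) gives
$$\ker\psi(y_0,0)\cong H^0(\FF\ot\phi_L(y_0))_w,$$
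and this space has dimension $r$ by Lemma \ref{Lreg}. By semicontinuity,
$\dim\ker\psi\leq r$ in a neighborhood of $(y_0,0)$. At the points of this
neighborhood with $t\neq0$, the maps $\rho$ and $\psi$ have isomorphic kernels.
So $y+\exp(tv)\in A^\circ$ at these points.

The vector $v$ does not depend on $y_0$, and $Y$ is compact. It follows that
$Y+\exp(tv)\subset A^\circ$ for $0<|t|\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(1)]
The scheme $Z$ descends along the torsor $A\to A/B_Z$, so we must bound
$e=\codim B_Z$. Choose an abelian subvariety $K\subset A$ that maps isogenously
onto $A/B_Z$. By Lemma \ref{Lstab}, $M$ is ample on every translate of $K$.
Therefore $\gamma$ is finite on any complete subvariety $Y'\subset A^\circ$
lying in a translate of $K$. For such $Y'$ we get
\begin{equation}\label{EY}
\dim Y'\leq\dim\Gr(r,V)=rs.
\end{equation}
In type (a) we have $A^\circ=A$, and $Y'=K$ gives $e\leq rs\leq d^2/4$.

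In types (b) and (c), consider the closed sets
$$\Sigma_\nu=\{x\in K\ |\ \dim U_x(Z)\geq\nu\}\cup(K\cap K(L)),
\qquad r\leq\nu\leq d+1.$$
Then $\dim\Sigma_r=e$ and $\dim\Sigma_{d+1}=0$. Let
$\delta=\dim\Sigma_\nu-\dim\Sigma_{\nu+1}$, and suppose that $\delta\geq1$.
Cut a component of $\Sigma_\nu$ of maximal dimension by $\dim\Sigma_{\nu+1}+1$
general hyperplanes. This gives a closed subvariety $Y$ of dimension $\delta-1$
that misses $\Sigma_{\nu+1}$. Lemma \ref{Lmove} applies to $Y$, so (\ref{EY})
gives $\delta\leq rs+1$. Summing over the $s+1$ values $r\leq\nu\leq d$, and
using $d\geq2$, we find
\[
e\leq(s+1)(rs+1)\leq d\,(d^2/4+1)\leq d^3/2.\qedhere
\]
\end{proof}

\section{The stabilizers of the components}

We now turn to the linear bounds. For an irreducible component $W$ of $Z$, we
bound $\dim(W/B_W)$ in terms of $s$ and $\codim W$ in terms of $r$.

\begin{proof}[Proof of Theorem \ref{Tmain}(2)]
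We divide the argument into three claims.

\begin{claim}\label{c1}
Every irreducible component $W$ of $Z$ satisfies $\dim(W/B_W)\leq s-1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
As in \cite{DH}, consider the incidence variety
$$P=\{([\sigma],x)\in|L|\times A^\circ\ |\ \sigma\in U_x(Z)\}.$$
It is irreducible of dimension $g+r-1$. Fix $([\sigma],x)\in P$. Let
$N\subset A$ be the closure of a component through $x$ of the fiber of
$P\to|L|$ over $[\sigma]$. Then
$$\dim N\geq(g+r-1)-(d-1)=g-s.$$
The section $\sigma$ vanishes on $W+N$, so $W+N\neq A$.

Put $C=B_{W+N}$, and let $\bar W$, $\bar N$ be the images of $W$, $N$ in $A/C$.
Then $\codim\bar N\leq s$ and $\bar W+\bar N\neq A/C$. By Lemma \ref{Lsum},
$\dim\bar W\leq s-1$. Moreover $\sigma$ vanishes on $W+C+x$.

Thus $P$ is the union of the closed subsets
$$P_C=\{([\sigma],x)\in P\ |\ \sigma\text{ vanishes on }W+C+x\},$$
where $C$ runs over the abelian subvarieties with $\dim((W+C)/C)\leq s-1$.
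There are countably many of these, so $P=P_C$ for one of them. By (\ref{Egen}),
$W+C\subset Z$. Hence $W+C=W$ and $C\subset B_W$.
\end{proof}

\begin{claim}\label{c2}
If $\FF$ is I.T.~0, then every irreducible component of $Z$ has codimension at
most $r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
This is Pareschi's argument \cite{Pa}. Let $\hat\FF$ be the Fourier--Mukai
transform of $\FF$, that is, the vector bundle of rank $r$ on $\Pic^0(A)$ with
fibers $H^0(\FF\ot\xi)$. By (\ref{Eker}), $\phi_L^*\hat\FF\ot L$ is a subbundle
of $V\ot\OO_A$. So $\phi_L^*\hat\FF^\vee$ is a quotient of $V^\vee\ot L$, and
$\hat\FF^\vee$ is ample.

For $z\in A$, let $P_z$ be the corresponding line bundle on $\Pic^0(A)$. Le
Potier's vanishing theorem (cf. \cite{La} \S7.3) gives
$H^j(\hat\FF^\vee\ot P_z^\vee)=0$ for $j\geq r$. By Serre duality, Mukai's
inversion formula \cite{Mu} and base change,
$$\Tor_j(\FF,\C(-z))\cong H^{g-j}(\hat\FF\ot P_z)=0\qquad\text{for }j\geq r.$$
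Hence $\II$ has projective dimension at most $r-1$ at every point, and $\OO_Z$
has projective dimension at most $r$. The claim follows from the
Auslander--Buchsbaum formula at the generic points of $Z$.
\end{proof}

\begin{claim}\label{c3}
If $\FF$ is not I.T.~0, then $\codim Z\leq r+1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
Here $\II$ has type (b) or (c). By Theorem \ref{TPP}~b), there are $i\geq1$ and
a component $T$ of $V^i(\FF)$ with $\codim T\leq r+i$.

Suppose first that $T=\{\xi\}$ is a point, so that $g\leq r+i$. The group
$H^{i-1}(Z,L\ot\xi)$ surjects onto $H^i(\FF\ot\xi)\neq0$. Hence
$\dim Z\geq i-1\geq g-r-1$.

Suppose now that $\dim T>0$. Then $T$ is also a component of $V^i(\GG)$. By
Theorem \ref{Tcan}~a), we may write $T=\eta\ot p^*\Pic^0(\bar A)$, where $\eta$
is torsion and $p:A\to\bar A=A/K$ is a quotient with
$$1\leq\dim K=\codim T\leq r+i.$$
Every component of $X$ maps onto $\bar A$; in type (c) this is because $D$ is
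ample. So the sheaves $R^jp_*(\GG\ot\eta)$ are GV and torsion free. For general
$\alpha\in\Pic^0(\bar A)$, the Leray spectral sequence gives
$$H^0(R^ip_*(\GG\ot\eta)\ot\alpha)=H^i(\GG\ot\eta\ot p^*\alpha)\neq0.$$

We deduce that $R^ip_*(\FF\ot\eta)$ is supported on all of $\bar A$. In type
(b) this is clear. In type (c), the sequence (\ref{Eadj}) gives an exact
sequence
$$R^ip_*(\FF\ot\eta)\lra R^ip_*(\GG\ot\eta)\lra R^{i+1}p_*\eta.$$
The last sheaf is a sum of numerically trivial line bundles, so it has no
sections after twisting by a general $\alpha$. Hence the first map is nonzero.
Its image is torsion free, as required.

Since $R^ip_*(L\ot\eta)=0$, the sheaf $R^{i-1}p_*(\OO_Z\ot L\ot\eta)$ surjects
onto $R^ip_*(\FF\ot\eta)$. So $Z$ maps onto $\bar A$ with fibers of dimension
at least $i-1$. Therefore $\codim Z\leq\dim K-i+1\leq r+1$.
\end{proof}

Let $W$ be a component of maximal dimension. The three claims give
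$$\codim B_W=\codim W+\dim(W/B_W)\leq(r+1)+(s-1)=d.$$
In type (a), Claims \ref{c1} and \ref{c2} give $\codim B_W\leq d-1$ for every
component $W$. The bound on $h^0(B_W,L)$ follows from Lemma \ref{Lstab}, as
$s\leq d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Copen}]
The first statement follows at once from Theorem \ref{Tmain}(2). Let $g>d$, and
let $B$ be a subvariety as in the statement. Then $0\neq B\neq A$. Let $K$ be
the orthogonal complement of $B$ with respect to $L$. Then $(A,L)$ is the
quotient of the polarized product $B\times K$ by a group of order
$|B\cap K|\leq h^0(B,L)^2\leq d^{2d+2}$. These quotients form finitely many
algebraic families, each with fewer than $g(g+1)/2$ moduli.
\end{proof}

\section{Indecomposable polarizations of degree $3$}

Let $(A,L)$ be indecomposable of degree $d\geq2$. By the decomposition theorem
(\cite{BL} \S4.3), $|L|$ has no fixed divisor. Moreover
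\begin{equation}\label{Eind}
h^0(B,L)\geq2\quad\text{for every abelian subvariety }B\neq0.
\end{equation}
Indeed, if $L|_B$ is principal, then $B$ meets its orthogonal complement only
at the origin, and so it splits off.

\begin{lem}\label{Lone}
Let $(A,L)$ be indecomposable and let $Z$ be as in Theorem \ref{Tmain}. If
$s=1$, then $B_W=0$ for every irreducible component $W$ of $Z$.
\end{lem}

\begin{proof}
For general $x$, the sections in the hyperplane $U_x(Z)\subset V$ vanish on
$W+x$. So the rational map defined by $|L|$ is constant on a general coset of
$B_W$. As $|L|$ has no fixed divisor, its general member is invariant under
$B_W$. Since $L$ is ample, $B_W=0$.
\end{proof}

For $d=2$ one always has $s=1$. So this lemma and Theorem \ref{Tmain}(2) give
back case (2) of Theorem \ref{Told}.

\begin{proof}[Proof of Theorem \ref{Tthree}(1)]
Suppose that $B$ has codimension $1$ and $h^0(B,L)=2$. Then
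$\chi(L-uB)=3-2u$, so $L-\frac32B$ is nef. As in Example 1, (LC) fails.

Conversely, suppose that $\II=\JJ(tD)$ is nontrivial for some $D\equiv L$ and
$t<1$. Let $W$ be a component of $Z$, and put $B=B_W$ and $e=\codim B$. By
Theorem \ref{Tmain}, $e\leq2<g$. So Lemma \ref{Lone} gives $s=2$ and $r=1$. By
Claim \ref{c2}, $W$ is a divisor. Its coefficient in $D$ is greater than $1$,
and hence $L-W$ is ample.

The divisor $W$ is the pull-back of an ample divisor on $A/B$. Therefore
$$\chi(L-W+uW)=a_0+a_1u+\dots+a_eu^e$$
has positive integer coefficients. Its roots are real, and its value at $u=1$
is $3$. If $e=2$, it would be $1+u+u^2$, which has no real root. So $e=1$ and
$h^0(B,L)=a_1\leq2$. Equality holds by (\ref{Eind}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tthree}(2)]
Suppose that $\II=\adj(D)$ is nontrivial for a prime divisor $D\equiv L$. Let
$W$ be a component of $Z$ of maximal dimension, and put $B=B_W$ and
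$e=\codim B$. Then $e\leq3<g$, so $B\neq0$. By Lemma \ref{Lone}, $s=2$ and
$r=1$. Since $\codim Z\geq 2$, Claims \ref{c2} and \ref{c3} show that
$\codim W=2$. Thus $e\in\{2,3\}$, and $D$ is singular along $W$.

Let $p:A\to\bar A=A/B$ be the quotient and put $\bar W=p(W)$. Let $K$ be the
orthogonal complement of $B$. We can write $L\equiv p^*N+N'$, where $N$ is an
ample $\Q$-class on $\bar A$ and $N'$ is the pull-back of an ample $\Q$-class
on $A/K$. Put $\chi=N^e/e!$. By (\ref{Eind}),
\begin{equation}\label{Echi}
\chi=3/h^0(B,L)\leq3/2.
\end{equation}
For general $b\in B$, the prime divisors $D$ and $D+b$ are distinct, and both
are singular along $W$. So $D\cdot(D+b)-4W$ is an effective cycle. Intersecting
it with $(p^*N)^{e-2}\cdot(N')^{g-e}$, we obtain
\begin{equation}\label{Efour}
N^e\geq4\,\bar W\cdot N^{e-2}.
\end{equation}
If $e=3$, the curve $\bar W$ is not a translate of an elliptic curve, since
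$B_{\bar W}=0$. So there are three cases.

\medskip
\noindent{\bf Case 1:} $e=2$. Then $\bar W$ is a point, and (\ref{Efour})
gives $\chi\geq2$. This contradicts (\ref{Echi}).

\medskip
\noindent{\bf Case 2:} $e=3$ and $\bar W-\bar W$ generates $\bar A$. By
\cite{De1}, a curve $C$ generating an abelian variety of dimension $n$
satisfies $N\cdot C\geq n\,(N^n/n!)^{1/n}$ for every ample class $N$. So
(\ref{Efour}) gives $6\chi\geq12\chi^{1/3}$, that is, $\chi\geq2^{3/2}$. This
again contradicts (\ref{Echi}).

\medskip
\noindent{\bf Case 3:} $e=3$ and $\bar W-\bar W$ generates an abelian surface
$S$. After a translation we may assume that $\bar W\subset S$. The abelian
subvariety $A_1=p^{-1}(S)$ is not contained in $D$, and $D|_{A_1}-2W$ is
effective, hence nef. Restrict this class to the identity component of
$K\cap A_1$, which maps isogenously onto $S$. We find that $N|_S-2\bar W$ is
nef. Since $\bar W^2\geq2$ on $S$, it follows that $N\cdot\bar W\geq4$. Now
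(\ref{Efour}) gives $6\chi\geq16$, contradicting (\ref{Echi}).
\end{proof}

\end{document}
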